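# Error Exponents in Tree Networks with Finite Messages via Information Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

In decentralized detection, $n$ sensors observe independent signals about a binary state and pass messages from a fixed alphabet up a tree to a decision maker. On trees of bounded height, the error probability decays exponentially in $n$. Deep trees are less well understood. Kanoria and Montanari proved that the decay on a complete $k$-ary tree is subexponential when messages are single bits, or when all nodes use one rule of a restricted kind. They left open the case of arbitrary rules over larger alphabets.

We settle this problem and extend the answer to all trees. We show that (1) on the complete $k$-ary tree of depth $t$ with $m$ message symbols, all rules have error exponent $O((k-(k-\sqrt k)/m)^t)$, while $\Omega((k-k/m)^t)$ is achievable; (2) on every tree of bounded degree, the error exponent is $O(n^\rho)$ for some $\rho<1$; (3) a sequence of trees admits exponential decay if and only if a constant fraction of its sensors span a subtree of bounded branching depth.

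## 1 Introduction

Organizations and sensor networks rarely send all their evidence to one place. Each participant hears from a few others and forwards a short summary, such as a vote or a grade. A decision maker who saw all $n$ signals would err with probability $e^{-\Theta(n)}$. It is natural to ask which hierarchies can match this rate.

One round of summarizing costs only a constant factor in the exponent. In a deep hierarchy the evidence is summarized many times, and one expects the losses to compound. Two obstacles stand in the way of a proof. (1) An individual node may lose nothing, for example when its inputs use only a few symbols. (2) Nodes may follow different rules, so there is no single recursion to analyze.

**Our Contributions.** Our upper bounds allow every node its own rule, randomized or not.

1. On the complete $k$-ary tree with $m$ symbols, the error exponent grows at a rate of at most $k-(k-\sqrt k)/m$ per level. The rate $k-k/m$ is achievable. Hence the fraction lost per level tends to exactly $1/m$ as $k$ grows.
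2. On every tree of bounded degree, balanced or not, the error probability is at least $\exp(-Cn^\rho)$ for some $\rho<1$.
3. With no restriction on degree or height, we characterize the sequences of trees that admit exponential decay. One-bit messages suffice for all of them.

**High Level Techniques.** Our starting point is the way Kong and Schoenebeck [6] rank equilibria in peer prediction. They treat a strategy as post-processing of a signal, score it by a quantity that post-processing cannot increase, and bound from below the loss caused by merging signals. A node's rule is also post-processing, and it must merge inputs.

Their quantity is Hellinger divergence. Ours is, roughly, the *area* of the set of pairs of error exponents that a message can achieve. The boundary of this set is a staircase. A staircase with only $m$ corners stays away from its convex hull. When independent messages are combined, the area bounded by the hull grows at most quadratically in their number, while the area between hull and staircase grows at most linearly. The combined staircase is therefore close to convex, and cutting it back to $m$ corners destroys area again.

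**Technical Contributions.**

1. We prove one inequality that governs every node, for any number of inputs of any strengths (Lemma 5.1).
2. We reduce arbitrary trees to balanced ones by letting messages be functions from the alphabet to itself.

### 1.1 Related Work

The study of error exponents with many sensors reporting to one center goes back to Tsitsiklis [10]. Tay, Tsitsiklis and Win showed that exponential decay persists in trees of bounded height [8, 9] and fails on a chain [7]. Their bounds for the chain are stronger than what our general theorem gives in that case. Zhang et al. [12] found an exponent of order $\sqrt n$ for one-bit messages on balanced binary trees, and studied schemes with larger alphabets in [13].

The closest work is by Kanoria and Montanari [3]. For one-bit messages on the complete $k$-ary tree, they bound the growth rate by $(k+1)/2$ under arbitrary rules. For larger alphabets, they prove subexponential decay when all nodes share one rule that satisfies irreducibility assumptions. They also give a scheme with growth rate $k(1-1/m)$. We remove the assumptions and show that their scheme is asymptotically optimal for large $k$. For $m=2$ their bound remains sharper than ours.

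Jain, Koehler, Liu and Mossel [2] study finite messages in a different model, broadcasting on trees, where the question is a noise threshold.

Several of our tools are borrowed. Kong [5] measured information by the volume of a dominated set. The triangle inequality in Claim 5.4 is the planar case of the reversed Brunn–Minkowski inequality [4]. The balancing step follows Brent [1], and the amplification step follows Valiant [11].

## 2 Preliminaries, Background, and Notation

Logarithms are natural. Proofs of claims are deferred to Section 5.4.

### 2.1 Signals and Networks

A *network* is a finite rooted tree $\mathcal T$. Its $n$ leaves are the *sensors*. Each sensor observes a signal with law $P$ in state $0$ and law $Q$ in state $1$. The two states are equally likely.

**Assumption 2.1 (Independent Signals).** Given the state, the signals are independent.

**Assumption 2.2 (Informative Signals).** $P\ne Q$.

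**Assumption 2.3 (Finite Divergence).** Both $\mathrm{KL}(P\|Q)$ and $\mathrm{KL}(Q\|P)$ are at most $D<\infty$.

Some condition like the last one is needed. If a signal value can rule out one state, then forwarding an alarm gives exponential decay on every tree.

Each node computes a *message* in $[m]=\{0,\dots,m-1\}$, where $m\ge2$. A sensor computes it from its signal, and any other node computes it from its children's messages. The root's message is a decision in $\{0,1\}$. The *degree* of a node is its number of children.

**Definition 2.4 (Error Exponent).** Let $P_e$ be the probability that the decision is wrong. Define $E(\mathcal T,m)$ as the supremum of $\ln(1/P_e)$ over all choices of rules.

Randomized rules are allowed. They do not help, since fixing the coins at their best value cannot increase $P_e$. Our upper bounds therefore consider deterministic rules only.

### 2.2 Shape of a Tree

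**Definition 2.5 (Branching Depth).** Let $L$ be a set of sensors. A node *branches* for $L$ if at least two of its children have a member of $L$ in their subtrees. The *branching depth* of $L$ is the largest number of branching nodes on a path from the root to a leaf. Let $N_h(\mathcal T)$ be the largest size of a set of branching depth at most $h$.

For example, a tree of height $h$ has $N_h=n$. A tree with degrees at most $k$ has $N_h\le k^h$.

## 3 What Finite Messages Can Achieve

This section gives the constructions against which our bounds are measured. The first is essentially the scheme of [3], and the second is a form of the bounded-height result of [9]. We include short proofs. Fix an event $F$ with $\delta=Q(F)-P(F)>0$.

**Proposition 3.1.** Let $\mathcal T$ be the complete $k$-ary tree of depth $t$, with $k\ge 2$. Then $E(\mathcal T,m)\ge c\gamma^t$ for $\gamma=k-k/m$, where $c>0$ does not depend on $t$. If $m$ divides $k-1$, the same holds for $\gamma=k-(k-1)/m$.

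*Proof.* Guessing gives $E\ge\ln2$, so we may assume that $\gamma>1$ and that $t$ is large.

Let $u^*=(\sqrt5-1)/2$. A sensor with signal $x$ sends $1$ with probability
$$u^*+0.3\big(\mathbf 1[x\in F]-(P(F)+Q(F))/2\big),$$
and sends $0$ otherwise. The probability of a $1$ is below $u^*$ in state $0$ and above $u^*$ in state $1$. A level of two-input ANDs followed by a level of two-input ORs maps this probability $u$ to $2u^2-u^4$. Iteration drives it to $0$ in state $0$ and to $1$ in state $1$.

After a constant number of levels, rename the symbol $1$ as $m-1$. The laws $P_v,Q_v$ of each message at that level then satisfy
$$P_v(j)\le e^{-js},\qquad Q_v(j)\le e^{-(m-1-j)s}\qquad(j\in[m])\tag{1}$$
with $s=1+k\ln m/(\gamma-1)$.

Every higher node adds its inputs to get $J$ and sends $j=\min(\lfloor J/\gamma\rfloor,m-1)$. In both cases of the proposition, $J\ge j\gamma$ and $k(m-1)-J\ge(m-1-j)\gamma$. In the second case this uses that $\gamma$ is an integer with $m\gamma=k(m-1)+1$.

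There are $m^k$ input tuples, so (1) holds at the next level with $\gamma s-k\ln m$ in place of $s$. Hence $s$ grows like $\gamma^t$. The root decides $0$ exactly when its value $j$ is $0$, and errs with probability at most $me^{-s}$. ∎

**Proposition 3.2.** For each $h\ge1$ there is $c_h>0$ such that $E(\mathcal T,2)\ge c_hN_h(\mathcal T)$ for every tree.

*Proof.* Keep only a largest set of sensors of branching depth at most $h$, and let non-branching nodes forward their input. It then suffices to show that a tree of height between $1$ and $h$ has one-bit rules with error at most $e^{-c_hn}$ in each state.

We use induction on $h$. For $h=1$, put $\nu=2$. For $h>1$, put $c=c_{h-1}$ and choose $\nu\ge2$ with $e^{-c\nu/2}\le c/8$. Call a child of the root *large* if it has at least $\nu$ sensors.

Suppose that the large children, of sizes $n_i$, hold $W\ge n/2$ sensors in total. Take the majority of their decisions with weights $n_i$. By Markov's inequality, the error is at most
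$$e^{-cW/4}\prod_i(1+e^{-cn_i/2})\le e^{-cW/8}.$$

Otherwise there are more than $n/(2\nu)$ other children. Each of them forwards the bit $\mathbf 1[x\in F]$ of one sensor. By Hoeffding's inequality, a threshold test errs with probability at most $e^{-\delta^2n/(4\nu)}$. ∎

## 4 The Exponent Area

### 4.1 Profiles and Information Monotonicity

**Definition 4.1 (Profile).** A *profile* is a finite set $X\subset[0,\infty)^2$ that has a point on each axis. Write $X^\uparrow=X+[0,\infty)^2$. Define $T(X)\ge I(X)\ge0$ and $e(X)$ by
$$T(X)^2=2\,\mathrm{area}\big([0,\infty)^2\setminus X^\uparrow\big),$$
$$I(X)^2=2\,\mathrm{area}\big([0,\infty)^2\setminus\mathrm{conv}(X^\uparrow)\big),$$
$$e(X)=T(X)^2-I(X)^2.$$
The region $\mathrm{conv}(X^\uparrow)\setminus X^\uparrow$ is the *pocket* of $X$. Its area is $e(X)/2$.

**Definition 4.2 (Profile of a Node).** Let $P_v,Q_v$ be the laws of the message of node $v$ in the two states. They have the same support, by Assumption 2.3. The profile $X_v$ has one point
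$$(a_j,b_j)=\Big(\big(\ln\tfrac1{mP_v(j)}\big)_+,\ \big(\ln\tfrac1{mQ_v(j)}\big)_+\Big)$$
for each $j$ in that support. We write $T_v=T(X_v)$.

This is a profile because each law gives some symbol probability at least $1/m$.

A pair $(\alpha,\beta)$ lies outside $X_v^\uparrow$ exactly when every symbol has $a_j>\alpha$ or $b_j>\beta$. In that case some test based on the message has error probabilities at most $e^{-\alpha}$ and $e^{-\beta}$.

Up to additive logarithmic terms, combining independent messages corresponds to the Minkowski sum of their profiles. Merging symbols corresponds to replacing several points by their coordinatewise minimum. Merging enlarges $X^\uparrow$, so it cannot increase $T$. This is the information monotonicity that we will make quantitative.

**Example 4.3.** The bounds in (1) correspond to the points $(js,(m-1-j)s)$ for $j\in[m]$. This profile has $T^2=m(m-1)s^2$ and $I=(m-1)s$.

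### 4.2 Main Theorem

**Theorem 4.4 (Main Theorem).** Fix $m\ge2$ and $D$.

1. For every $k\ge2$ there is $C$ such that the complete $k$-ary tree of any depth $t$ satisfies
$$E(\mathcal T,m)\le C\Big(k-\frac{k-\sqrt k}{m}\Big)^t.$$
2. For every $k\ge2$ there are $C$ and $\rho<1$ such that every tree with degrees at most $k$ satisfies $E(\mathcal T,m)\le Cn^\rho$.
3. There are $C$ and $\theta<1$ such that every tree and every integer $h\ge0$ satisfy
$$E(\mathcal T,m)\le C\Big(\theta^hn+(h+1)\sqrt{n\,N_{2\cdot3^h}(\mathcal T)}\Big).$$

**Corollary 4.5.** Consider a sequence of trees with $n\to\infty$, and fix $m\ge2$. Then $\liminf E(\mathcal T,m)/n>0$ if and only if $\liminf N_h(\mathcal T)/n>0$ for some $h$.

*Proof.* Proposition 3.2 gives sufficiency. For necessity, let $\varepsilon=\liminf E/n>0$ and choose $h$ with $C\theta^h\le\varepsilon/2$. Part 3 gives
$$\liminf N_{2\cdot3^h}/n\ge\big(\varepsilon/(2C(h+1))\big)^2.\qquad∎$$

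**Remark 4.6.** The proof of Theorem 4.4 does not use that the signals are identically distributed. Part 2 also holds when internal nodes have signals of their own, with $n$ counting all signals. Indeed, such a signal can be moved to a new leaf that reports the function $[m]^k\to[m]$ which the signal induces. This changes only the degree bound and the alphabet size.

## 5 Bounding the Error Exponent

### 5.1 Proof Outline for Main Theorem

For a nonnegative vector $\mathbf T$, define
$$\Lambda_m(\mathbf T)=\Big(1-\frac1m\Big)\|\mathbf T\|_1+\frac1m\|\mathbf T\|_2.$$
This function is monotone in each coordinate, homogeneous, subadditive, and at most $\|\mathbf T\|_1$. The proof has four parts.

1. In the geometry of profiles, a node's $T$ is at most $\Lambda_m$ of its children's values (Lemma 5.1).
2. The same holds for actual messages, up to a lower-order term (Lemma 5.2).
3. Iterating this bound proves Part 1.
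4. Every tree can be simulated by a balanced tree over a larger alphabet (Lemma 5.3). Iterating there proves Parts 2 and 3.

### 5.2 Proof for Main Theorem

**Lemma 5.1 (Main Lemma).** Let $X_1,\dots,X_d$ and $Z$ be profiles with at most $m$ points each. If $X_1+\dots+X_d\subset Z^\uparrow$, then
$$T(Z)\le\Lambda_m\big(T(X_1),\dots,T(X_d)\big).$$

We prove it in Section 5.3.

**Lemma 5.2.** Put $K=4m^2(D+1)^2$, and let $n_v$ be the number of sensors in the subtree of $v$.

- (a) Every node has $T_v^2\le Kn_v^2$.
- (b) If $v$ has children $1,\dots,d$, then $T_v^2\le\Lambda_m(T_1,\dots,T_d)^2+Kdn_v$.
- (c) $\ln(1/P_e)\le T_{\mathrm{root}}+\ln(2m)$.

*Proof.* (a) Take a symbol $j$ with $P_v(j)\ge1/m$. Information monotonicity of KL divergence, applied to the event that the message is $j$, gives
$$n_vD\ge P_v(j)\ln\frac1{Q_v(j)}-\ln2.$$
So $X_v$ contains a point $(0,b)$ with $b\le W:=m(D+1)n_v$. By symmetry it contains a point $(a,0)$ with $a\le W$. The complement of $X_v^\uparrow$ in the quadrant thus lies in $[0,W]^2$, and (a) follows.

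(b) Each tuple of children's symbols of positive probability gives a point $(a,b)\in X_1+\dots+X_d$, where $X_i$ is the profile of child $i$. The tuple has probability at least $m^{-d}e^{-a}$ in state $0$ and at least $m^{-d}e^{-b}$ in state $1$.

For each symbol $j$ that $v$ sends, let $z_j$ be the coordinatewise minimum of the points of the tuples mapped to $j$. The profile $Z=\{z_j\}$ satisfies the hypothesis of Lemma 5.1. Moreover, $(a_j,b_j)\le z_j+(\kappa,\kappa)$ with $\kappa=d\ln m$.

Consider a point of the quadrant outside $X_v^\uparrow$. Either it has a coordinate below $\kappa$, or subtracting $(\kappa,\kappa)$ gives a point of the quadrant outside $Z^\uparrow$. Points of the first kind lie in $[0,W]^2$ and have total area at most $2\kappa W$. Hence
$$T_v^2\le T(Z)^2+4\kappa W\le T(Z)^2+Kdn_v.$$
Now apply Lemma 5.1.

(c) Each decision is wrong in one of the two states, and has probability at most $2P_e$ in that state. So every point of $X_{\mathrm{root}}$ has a coordinate of at least $\ell=\ln(1/(2mP_e))$. If $\ell>0$, the square $[0,\ell)^2$ misses $X_{\mathrm{root}}^\uparrow$. Therefore $T_{\mathrm{root}}\ge\ell$. ∎

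**Theorem 4.4 Part 1.** Let $\gamma=k-(k-\sqrt k)/m$, which equals $\Lambda_m(1,\dots,1)$ with $k$ ones. Since $m\ge2$, we have $\gamma\ge(k+\sqrt k)/2>\sqrt k$.

Let $\tau_t$ be the largest $T_v$ among nodes of height $t$. Lemma 5.2 gives $\tau_0^2\le K$ and $\tau_t^2\le\gamma^2\tau_{t-1}^2+Kk^{t+1}$. Therefore
$$\tau_t^2\le K\gamma^{2t}\Big(1+k\sum_{s\ge1}(k/\gamma^2)^s\Big).$$
The series converges, and Lemma 5.2(c) finishes the proof. ∎

For general trees, one child may hold almost all the sensors, and then $\Lambda_m$ gives almost no saving. The next lemma removes this difficulty.

**Lemma 5.3 (Balancing).** Given rules on $\mathcal T$, there is a network $\mathcal B$ on the same sensors, with alphabet size $M=m^m$, that makes the same decision and has the following properties.

- (a) Every child has at most half as many sensors as its parent.
- (b) If $\mathcal T$ has degrees at most $k$, then $\mathcal B$ has degrees at most $2k+1$.
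- (c) The sensors at depth at most $h$ in $\mathcal B$ have branching depth at most $2\cdot3^h$ in $\mathcal T$.

*Proof.* A *piece* is the subtree of a node $u$, possibly with the subtree of one proper descendant $z$ removed. We call $z$ the *hole*.

The message of a piece without a hole is the message of $u$. The message of a piece with a hole is the function $[m]\to[m]$ that takes the message of $z$ to the message of $u$. In both cases it takes at most $M$ values and depends only on the sensors in the piece.

The nodes of $\mathcal B$ are pieces, and its root is all of $\mathcal T$. A piece with one sensor is a leaf of $\mathcal B$. A piece $S$ with $r\ge2$ sensors is split as follows.

Let $w$ be a deepest node of $S$ whose subtree contains more than $r/2$ sensors of $S$. Then $w$ is not a sensor. Let $w'$ be the lowest common ancestor of $w$ and the hole, or $w'=w$ if there is no hole. Delete $w$ and $w'$ from $S$.

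Each remaining component is a piece. The component above $w'$ has hole $w'$. Every other component is rooted at a child of $w$ or $w'$, and its subtree contains at most one of $w$ and the old hole.

The messages of the components determine the message of $S$. Components without sensors have constant messages and are discarded. The others become the children of $S$.

Each component lies either below a single child of $w$ or outside the subtree of $w$. This gives (a). Counting components gives (b).

For (c), let $L$ be the set of sensors at depth at most $h$ in $\mathcal B$. Suppose that a piece contains at most one member of $L$. Then it contains at most one branching node for $L$, since such a node must be the lowest common ancestor of that member and the hole. This applies to discarded components, to leaves of $\mathcal B$, and to all pieces at depth $h$.

When a piece is split, a root-to-leaf path of $\mathcal T$ meets at most three components, in addition to $w$ and $w'$. By induction on $j$, such a path contains at most $2\cdot3^j-1$ branching nodes inside any piece at depth $h-j$. Take $j=h$. ∎

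**Theorem 4.4 Parts 2 and 3.** We work in $\mathcal B$ and use Lemma 5.2 with $M$ in place of $m$. Put
$$\theta_0=1-\frac{1-2^{-1/2}}{M},\qquad\theta=\frac{1+\theta_0}2,\qquad C_0=\frac{\sqrt K}{\theta-\theta_0}.$$
Then $2^{-1/2}\le\theta_0<\theta<1$. Let $s_h(v)$ count the sensors within distance $h$ of $v$ in its subtree. We show by induction on $h$ that every node satisfies
$$T_v\le C_0\theta^hn_v+(h+1)\sqrt{Kn_vs_h(v)}.\tag{2}$$

If $h=0$ or $v$ is a leaf, this follows from Lemma 5.2(a). Otherwise, let $v$ have children $1,\dots,d$. Write $s_i=s_{h-1}(i)$ and $s=\sum_is_i=s_h(v)$.

Since $n_i\le n_v/2$, we have $\sum_i n_i^2\le n_v^2/2$, and so $\Lambda_M(n_1,\dots,n_d)\le\theta_0n_v$. The induction hypothesis and Cauchy–Schwarz give
$$\Lambda_M(T_1,\dots,T_d)\le C_0\theta^{h-1}\theta_0n_v+h\sqrt{Kn_vs}.$$

A child with $s_i=0$ has at least $2^h$ sensors, by Lemma 5.3(a). Hence $d\le s+2^{-h}n_v$, and
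$$\sqrt{Kdn_v}\le\sqrt{Kn_vs}+\sqrt K\,\theta^{h-1}n_v.$$
By Lemma 5.2(b), $T_v$ is at most the sum of the last two bounds. Since $C_0\theta_0+\sqrt K=C_0\theta$, this proves (2).

At the root, Lemma 5.3(c) gives $s_h\le N_{2\cdot3^h}(\mathcal T)$. With Lemma 5.2(c), this proves Part 3.

For Part 2, Lemma 5.3(b) gives $s_h\le(2k+1)^h$. Take $h=\lfloor\ln n/(2\ln(2k+1))\rfloor$. The right side of (2) is then $O(n^{1-\sigma}+n^{3/4}\ln(2n))$, where
$$\sigma=\frac{\ln(1/\theta)}{2\ln(2k+1)}>0.$$
So $\rho=\max(1-\sigma,7/8)$ works. ∎

### 5.3 Proof for Main Lemma

The lower boundary of $\mathrm{conv}(X^\uparrow)$ between the two axes is a convex, decreasing polygonal curve whose vertices lie in $X$. We call it the *hull curve*. It is a single point when $X$ contains the origin.

For a finite list $\Gamma$ of segments, each with width $x>0$ and drop $y>0$, define $\|\Gamma\|\ge0$ by
$$\|\Gamma\|^2=\int_0^\infty\Big(\sum_{(x,y)\in\Gamma}y\,\mathbf 1[x>ry]\Big)^2dr.$$

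**Claim 5.4 (Arcs).** Cutting a segment in two does not change $\|\Gamma\|$, and the norm of a union of lists is at most the sum of their norms. For a convex decreasing polygonal arc, $\|\Gamma\|^2$ is twice the area between the arc and the horizontal line through its lower end. In particular, the hull curve of $X$ has norm $I(X)$.

**Claim 5.5 (Few Points).** If $X$ has at most $m$ points, then $I(X)^2\le(1-1/m)T(X)^2$.

**Claim 5.6 (Combining).** If $X=X_1+\dots+X_d$, then $I(X)\le\sum_iI(X_i)$ and $e(X)\le\sum_ie(X_i)$.

Put $\lambda=\sqrt{1-1/m}$. For $I,e\ge0$, define
$$\varphi(I,e)=I^2+e-\frac1m\Big(I-\sqrt{(m-1)e}\Big)_+^2=\begin{cases}I^2+e&\text{if }I^2\le(m-1)e,\\[2pt]\big(\lambda I+\sqrt{e/m}\big)^2&\text{if }I^2\ge(m-1)e.\end{cases}$$
This function is continuous and nondecreasing in each argument.

**Claim 5.7 (Merging).** If $Z$ is a profile with at most $m$ points and $X\subset Z^\uparrow$, then $T(Z)^2\le\varphi(I(X),e(X))$.

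*Proof of Lemma 5.1.* Write $T_i=T(X_i)$ and $\mathbf T=(T_1,\dots,T_d)$. On the box $0\le u_i\le\lambda T_i$, define
$$J=\sum_iu_i,\qquad R=\sum_i(T_i^2-u_i^2),\qquad G(\mathbf u)=\varphi(J,R).$$
By Claim 5.5, the point with $u_i=I(X_i)$ lies in the box. By Claims 5.6 and 5.7, $T(Z)^2$ is at most the value of $G$ at that point. If $\mathbf T=0$ we are done, so assume that $\mathbf T\ne0$.

We show that $G$ is nondecreasing in each $u_i$.

- Where $J^2\le(m-1)R$, we have $G=\sum_iT_i^2+\sum_{i\ne j}u_iu_j$, which is nondecreasing.
- Where $J^2\ge(m-1)R$, we have $\sqrt G=\lambda J+\sqrt{R/m}$. Its derivative in $u_i$ is $\lambda-u_i/\sqrt{mR}$. This is nonnegative, because $mR\ge\|\mathbf T\|_2^2\ge T_i^2$ throughout the box.

Hence $G$ is largest at $\mathbf u=\lambda\mathbf T$. There $J=\lambda\|\mathbf T\|_1$ and $R=\|\mathbf T\|_2^2/m$, so the second case applies. It gives
$$T(Z)\le\lambda^2\|\mathbf T\|_1+\|\mathbf T\|_2/m=\Lambda_m(\mathbf T).\qquad∎$$

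### 5.4 Proof for Claims

*Proof for Claim 5.4.* The function inside the square is additive over segments. It is unchanged when a segment is cut into two parts of the same slope. The first two statements follow, using the triangle inequality in $L^2$.

Along a convex decreasing arc, the ratios $x_i/y_i$ are nondecreasing. Expanding the square gives
$$\|\Gamma\|^2=\sum_{i,j}y_iy_j\min\Big(\frac{x_i}{y_i},\frac{x_j}{y_j}\Big)=\sum_ix_iy_i+2\sum_{i<j}x_iy_j.$$
This is twice the stated area. ∎

*Proof for Claim 5.5.* Call a point of $X$ *minimal* if no other point of $X$ is coordinatewise at most it. The abscissae of the minimal points cut the horizontal span of the hull curve into at most $m-1$ intervals. Every hull vertex is minimal.

Suppose that a hull segment with width $x$ and drop $y$ spans $r$ of these intervals, in proportions $p_1,\dots,p_r$. Over each interval, the lower boundary of $X^\uparrow$ is horizontal and at least as high as the hull curve at the interval's left end. So the pocket contains a triangle of area $xyp_j^2/2$ over the $j$-th interval. This segment therefore contributes at least $xy\sum_jp_j^2\ge xy/r$ to $e(X)$.

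Sum over the hull segments. Cauchy–Schwarz and Claim 5.4 give
$$e(X)\ge\frac{\big(\sum\sqrt{xy}\big)^2}{m-1}\ge\frac{I(X)^2}{m-1}.$$
Rearranging proves the claim. ∎

*Proof for Claim 5.6.* The hull curve of $X$ consists of the segments of the hull curves of the $X_i$, sorted by slope with ties broken arbitrarily. Claim 5.4 gives the bound on $I(X)$.

In this ordering, a segment of $X_i$ appears translated by a vector $\mathbf z$ that is a sum of hull vertices of the other profiles. Thus $X_i+\mathbf z\subset X$. The part of the pocket of $X$ above the translated segment is therefore contained in the translate of the part of the pocket of $X_i$ above the original segment. Summing areas over all segments gives the bound on $e(X)$. ∎

*Proof for Claim 5.7.* If $X$ contains the origin, then so does $Z$, and $T(Z)=0$. Otherwise, let the hull curve of $X$ be the graph of $f$ on $[0,A]$.

List the minimal points of $Z$ as $(a_1,b_1),\dots,(a_r,b_r)$, where
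$$0=a_1<\dots<a_r\le A,\qquad b_r=0,\qquad r\le m.$$
Put $a_{r+1}=A$. The lower boundary of $Z^\uparrow$ has height $b_j$ over $[a_j,a_{j+1})$.

Since $f$ decreases, each interval $[a_j,a_{j+1}]$ splits into a left part on which $f\ge b_j$ and a right part on which $f\le b_j$. Either part may be empty, and for $j=r$ we take the right part to be empty. This cuts the hull curve into at most $m$ *left arcs* and at most $m-1$ *right arcs*.

Let $U_j$ and $V_j$ be twice the areas between the graph of $f$ and the level $b_j$ over the left and right parts, respectively. Write $U=\sum_jU_j$ and $V=\sum_jV_j$. Then
$$T(Z)^2=I(X)^2-U+V.\tag{3}$$

The regions counted by $V$ lie above the hull curve and outside $Z^\uparrow$. Since $X^\uparrow\subset Z^\uparrow$, they lie in the pocket of $X$ up to boundary points. Hence $V\le e(X)$.

The lower end of a left arc has height at least $b_j$. By Claim 5.4, its squared norm is at most $U_j$.

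Now consider a right arc with width $x$ and drop $y$. It lies below its chord, and its upper end has height at most $b_j$. Its squared norm is therefore at most $xy$, and $xy\le V_j$.

Applying Claim 5.4 and Cauchy–Schwarz to all the arcs gives
$$I(X)\le\sqrt{mU}+\sqrt{(m-1)V}\le\sqrt{mU}+\sqrt{(m-1)e(X)}.$$
Thus $U\ge\frac1m\big(I(X)-\sqrt{(m-1)e(X)}\big)_+^2$. Substituting this bound and $V\le e(X)$ in (3) proves the claim. ∎

## 6 Conclusion

No choice of rules over a fixed finite alphabet achieves exponential error decay on trees of bounded degree. Among all trees, exponential decay is possible exactly when a constant fraction of the sensors can reach the root through boundedly many merges. Both conclusions come from one information-monotone quantity, the area of the region of achievable exponents.

We have not determined the exact growth rate on regular trees for fixed $k$ and $m$. Our bounds place the loss per level between $(k-\sqrt k)/m$ and $k/m$, and the upper end improves to $(k-1)/m$ when $m$ divides $k-1$. The exponent $\rho$ that we obtain for unbalanced trees is very close to $1$, because balancing enlarges the alphabet to $m^m$. Sharpening either bound remains open.
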